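\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{conj}{Conjecture}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Rotational symmetry and spindles]{Rotational Symmetry in Capillary Santal\'o Inequalities and a Reverse Isoperimetric Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every rotationally symmetric weight, the best constant in the weighted Blaschke--Santal\'o inequality in a half-space or a wedge is determined by bodies of revolution. No monotonicity or regularity of the weight is needed. The same holds for the $L_p$ Minkowski functional when $-n\le p\le 0$, and it fails when $p<-n$. We also show, in every dimension $n\ge3$, that among convex bodies with Gauss curvature at least one and a given small surface area, the spindle of constant curvature is the unique body of least volume.
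\end{abstract}
\maketitle

\section{Introduction}

Write $\R^n=\R^k\times\R^m$, where $k,m\ge1$, with points $(x,z)$. Fix a closed convex cone $\Gamma\subset\R^m$ with interior points, and call $\cW=\R^k\times\Gamma$ the \emph{container}. Translations by vectors of $\R^k$ are \emph{horizontal}. A \emph{body of revolution} is a convex body invariant under $O(k)$ acting on the first factor.

For a convex body $K$, let $h_K$, $S_K$ and $dV_K=\frac1nh_K\,dS_K$ be its support function, surface area measure and cone-volume measure, and put $h_K^+=\max\{h_K,0\}$. We write $\sigma$ for spherical Lebesgue measure on $\bbS^{n-1}$, $dv$ for the uniform probability measure on $\bbS^{k-1}$, and $\kappa_k$ for the volume of the unit ball $B^k$.

Given a reference body $C\subset\cW$ containing the origin, the polar volume of a convex body $K\subset\cW$ relative to $C$ is
\begin{equation}\label{polar}
\vol(K^*)=\int_{\bbS^{n-1}}\Big(\frac{h_C}{h_K^+}\Big)^n\,dV_C .
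\end{equation}
In capillary geometry, $\cW$ is the half-space $\{z\ge0\}$ and $C$ is the solid cap
\[
\widehat{\cC_\theta}=\{(x,z):\ z\ge0,\ |x|^2+(z+\cos\theta)^2\le1\}.
\]
The bodies $K=\widehat\Sigma$ are bounded by the wall $\{z=0\}$ and a convex hypersurface $\Sigma$ meeting it at the angle $\theta$. Then \eqref{polar} is the volume of the capillary polar body of Mei, Wang and Weng. Call $K$ \emph{even} if it is invariant under $(x,z)\mapsto(-x,z)$.

\begin{conj}[\cite{MWW25}; see \cite{CHI25}]
For $0<\theta<\frac\pi2$, every even, smooth, strictly convex capillary hypersurface satisfies $\vol(\widehat\Sigma)\vol(\widehat{\Sigma}^*)\le\vol(\widehat{\cC_\theta})^2$, with equality only for dilates of the cap.
\end{conj}

Cabezas-Moreno, Hu and Ivaki \cite[Thm.~1.1]{CHI25} proved this statement, with its equality case, for unconditional $\Sigma$. The linearized inequality for even functions is discussed in \cite{HI26}.

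The classical Blaschke--Santal\'o inequality says that a convex body $M\subset\R^k$ with Santal\'o point at the origin satisfies
\begin{equation}\label{BS}
\vol(M)\vol(M^\circ)\le\kappa_k^2,
\end{equation}
with equality only for origin-centered ellipsoids. In this position the centroid of $M^\circ$ is the origin; see \cite{Pet85,MP90} and \cite[\S10.5]{Sch14}. Weighted versions usually require the weight to be monotone or log-concave \cite{FM07,CKLR24,Rot26}. The capillary weight is neither: it increases away from the axis and then drops to zero.

This leads to a question that goes beyond the round cap. For which anisotropies, and which containers, do extremal bodies inherit the rotational symmetry of the data? We show that they always do.

Let $\mu$ be an $O(k)$-invariant Borel probability measure on $\bbS^{n-1}$. For $p\le 0$ and bounded $g\ge0$, let $\|g\|_{p,\mu}=(\int g^p\,d\mu)^{1/p}$, understood as the geometric mean when $p=0$. Define
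\[
\cM_p(K)=\sup_{x\in\R^k}\|h_{K-x}^+\|_{p,\mu}.
\]
The supremum selects the Santal\'o point when $p=-n$ and the entropy point when $p=0$.

\begin{thm}\label{thm 1}
Let $-n\le p\le0$. For every container $\cW$ and every $O(k)$-invariant $\mu$,
\begin{equation}\label{main}
\inf_{K\subset\cW}\frac{\cM_p(K)}{\vol(K)^{1/n}}
=\inf_{\substack{K\subset\cW\\ K\ \mathrm{of\ revolution}}}\frac{\cM_p(K)}{\vol(K)^{1/n}}.
\end{equation}
Suppose this number is positive. If $p>-n$, every minimizer is a horizontal translate of a body of revolution. If $p=-n$, this holds up to a map in $SL(k)$.

The range cannot be extended downward. If $n\ge3$, $\cW$ is a half-space and $p<-n$, there is an invariant $\mu$ for which the left side of \eqref{main} is zero and the right side is positive.
\end{thm}

The Euler--Lagrange equation of \eqref{main} is the $L_p$ Minkowski problem $h_K^{1-p}dS_K=c\,d\mu$ in the container. It describes self-similar solutions of anisotropic flows by powers of the Gauss curvature. In a half-space, Theorem~\ref{thm 1} reduces the search for its ground states to a problem in one variable. Rotationally symmetric solutions were studied within the symmetric class in \cite{LW13}. At $p=0$, a related source of symmetry is the logarithmic Brunn--Minkowski inequality \cite{OAI26,LSX26}, which we do not use.

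For a large class of reference bodies, the reduced problem can be solved by the method of \cite{CHI25}. Suppose $\Gamma$ is generated by a basis $e_1,\dots,e_m$ of $\R^m$. We call a convex body
\[
C=\Big\{\Big(x,\sum a_ie_i\Big):\ a_i\ge0,\ g(|x|,a_1,\dots,a_m)\le1\Big\}
\]
\emph{$2$-concave} if $g$ is continuous, one-homogeneous, positive off the origin and $C^1$ in the open orthant, and $t\mapsto g(\sqrt t)^2$ is concave. Square roots and products of tuples are taken coordinatewise.

\begin{cor}\label{cor 1}
If $C$ is $2$-concave, every convex body $K\subset\cW$ satisfies
\begin{equation}\label{cBS}
\vol(K)\inf_{x\in\R^k}\vol((K-x)^*)\le\vol(C)^2,
\end{equation}
with equality for dilates of $C$. This applies to $C=\{X\in\cW:|X+c|\le1\}$, where $|c|<1$ and $c\in\{0\}\times\R^m$, whenever all dihedral angles of $\cW$ and all contact angles of $C$ are at most $\frac\pi2$. In particular, the conjecture above holds.
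\end{cor}

Our second theorem concerns closed bodies and has no symmetry in its statement. We say that $K$ has \emph{Gauss curvature at least one} if $S_K\le\sigma$. For smooth, strictly convex bodies this is the usual pointwise bound. A \emph{spindle} is a convex body whose surface area measure is the restriction of $\sigma$ to a zone $\{|\ip ue|\le\tau\}$, where $|e|=1$ and $0<\tau<1$. Its boundary is the hypersurface of revolution with Gauss curvature one and two conical points.

\begin{thm}\label{thm 2}
For each $n\ge3$ there is $\varepsilon_n>0$ with the following property. Let $K\subset\R^n$ have Gauss curvature at least one and surface area at most $\varepsilon_n$, and let $P$ be a spindle with the same surface area. Then
\[
\vol(K)\ge\vol(P),
\]
with equality only if $K$ is congruent to $P$.
\end{thm}

When all principal curvatures are at least one, Borisenko's conjecture names the lens, that is, the doubled capillary cap, as the minimizer. See \cite{BD14} for its proof in the plane and \cite{DT23} for $\R^3$. Theorem~\ref{thm 2} shows that a bound on the Gauss curvature selects a different shape. In $\R^3$, for area $A=4\pi\tau\le\varepsilon_3$, it reads
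\[
\vol(K)\ge2\pi\tau^2\int_0^{\pi/2}\cos^2s\,\sqrt{1-\tau^2\sin^2s}\,ds=(1+o(1))\frac{A^2}{32}.
\]
A small lens has volume $(1+o(1))A^2/(8\pi)$, while the affine isoperimetric inequality gives only the lower bound $A^2/(12\pi)$. Our proof needs the area to be small, and we leave open whether the spindle is optimal for all areas.

Both theorems rest on one step: we apply \eqref{BS} to a Minkowski average of the horizontal slices of $K$, and then treat each meridian separately. Working with slices goes back to the proofs of \eqref{BS} by symmetrization \cite{MP90}. Lemma~\ref{lem 2} is close to Firey's inequality for $p$-means \cite{Fir62}, and the coupling in Section~\ref{sec spindle} is Knothe's \cite{Kno57}.

\section{Case $-n\le p\le0$: Rotational symmetry}

\subsection{Meridian bodies}
Let $K\subset\cW$ be a convex body and let $D$ be the interior of its projection to $\R^m$. Put
\[
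K_z=\{x:(x,z)\in K\},\qquad r(z)=\big(\vol_k(K_z)/\kappa_k\big)^{1/k}.
\]
For a probability measure $\omega$ on $D$, define a convex body $M\subset\R^k$ and a number $\varrho>0$ by
\begin{equation}\label{M}
h_M=\int_Dh_{K_z}\,d\omega(z),\qquad \varrho=\int_Dr\,d\omega .
\end{equation}
A horizontal translation of $K$ translates $M$ by the same vector. We say that $K$ is \emph{$\omega$-centered} if the Santal\'o point of $M$ is the origin.

\begin{lemma}\label{lem 1}
If $K$ is $\omega$-centered, then $\int(h_M/\varrho)^{-k}\,dv\le1$. Equality forces $M/\varrho$ to be an origin-centered ellipsoid of volume $\kappa_k$.
\end{lemma}
\begin{proof}
By Minkowski's first inequality,
\[
\vol(M)=\int_D V(M,\dots,M,K_z)\,d\omega\ge\vol(M)^{\frac{k-1}k}\kappa_k^{\frac1k}\varrho .
\]
Hence $\vol(M)\ge\kappa_k\varrho^k$. Since $\int h_M^{-k}dv=\vol(M^\circ)/\kappa_k$, both claims follow from \eqref{BS}.
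\end{proof}

For $v\in\bbS^{k-1}$, define the \emph{meridian body}
\[
K^v=\{(x,z):\ K_z\ne\emptyset,\ |x|\le h_{K_z}(v)\}\subset\cW.
\]
The function $z\mapsto h_{K_z}(v)$ is concave and upper semicontinuous, so $K^v$ is compact and convex. It is $O(k)$-invariant, and
\begin{equation}\label{dom}
h_{K^v}(tv,w)\le h_K(tv,w)\qquad\text{for all }t\ge0,\ w\in\R^m .
\end{equation}

\begin{lemma}\label{lem 2}
After a horizontal translation of $K$, every $K^v$ has interior points and
\begin{equation}\label{harm}
\int_{\bbS^{k-1}}\frac{dv}{\vol(K^v)}\le\frac1{\vol(K)}.
\end{equation}
If equality holds, there is an origin-centered ellipsoid $E\subset\R^k$ of volume $\kappa_k$ such that $K_z=r(z)E$ for all $z\in D$. In that case $\vol(K^v)=h_E(v)^k\vol(K)$.
\end{lemma}
\begin{proof}
Take $d\omega$ proportional to $r^{k-1}dz$, and translate $K$ so that it is $\omega$-centered. H\"older's inequality gives
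\[
0<\frac{h_M(v)}{\varrho}=\frac{\int_Dh_{K_z}(v)\,r^{k-1}\,dz}{\int_Dr^k\,dz}
\le\Big(\frac{\int_Dh^+_{K_z}(v)^k\,dz}{\int_Dr^k\,dz}\Big)^{\frac1k}
=\Big(\frac{\vol(K^v)}{\vol(K)}\Big)^{\frac1k}.
\]
Now \eqref{harm} follows from Lemma~\ref{lem 1}.

If equality holds, then $E=M/\varrho$ is an ellipsoid as stated, and by continuity the last display is an equality for every $v$. For $k\ge2$ this gives $h_{K_z}(v)=r(z)h_E(v)$ on $D$.

For $k=1$ it gives $h_{K_z}(\pm1)\ge0$, and $E=[-1,1]$; the description of the slices is then to be read as saying that $K_z$ is an interval of length $2r(z)$ containing the origin. We use the equality statement of this lemma only for $k\geq 2$.
\end{proof}

\begin{lemma}\label{lem 3}
If $K$ is even and $p\le0$, then $\cM_p(K)=\|h_K^+\|_{p,\mu}$.
\end{lemma}
\begin{proof}
Suppose $\|h_{K-x}^+\|_{p,\mu}>0$. Then $h_{K-x}>0$ almost everywhere. By symmetry, $h_{K+x}$ has the same distribution. Since $h_K=\frac12(h_{K-x}+h_{K+x})$ and the $p$-mean is concave on positive functions, $\|h_K\|_{p,\mu}\ge\|h_{K-x}\|_{p,\mu}$.
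\end{proof}

We now prove \eqref{main}; let $c_p$ denote its right side. By invariance, $\mu$ is the image of $dv\otimes\bar\mu$ under $(v,t,w)\mapsto(tv,w)$, for a probability measure $\bar\mu$ on $\{t\ge0,\ t^2+|w|^2=1\}$. Translate $K$ as in Lemma~\ref{lem 2}, and let $H(v)$ be the $p$-mean of $(t,w)\mapsto h_K^+(tv,w)$ with respect to $\bar\mu$. By \eqref{dom} and Lemma~\ref{lem 3},
\[
H(v)\ge\cM_p(K^v)\ge c_p\vol(K^v)^{1/n}.
\]
Fubini's theorem, the monotonicity of power means and \eqref{harm} give
\begin{equation}\label{chain}
\begin{aligned}
\cM_p(K)\ge\|H\|_{p,dv}&\ge c_p\big\|\vol(K^v)^{1/n}\big\|_{p,dv}\\
&\ge c_p\big\|\vol(K^v)^{1/n}\big\|_{-n,dv}\ge c_p\vol(K)^{1/n}.
\end{aligned}
\end{equation}
This proves \eqref{main}.

Suppose next that $c_p>0$ and that $K$ is a minimizer, so that equality holds throughout \eqref{chain}. Let $k\ge2$. By Lemma~\ref{lem 2}, $K$ is the image of a body of revolution under a map in $SL(k)$. If $p>-n$, equality of the two power means makes $\vol(K^v)$ constant, so $E=B^k$.

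Let $k=1$. Then $K_z=[-a_-(z),a_+(z)]$ with $a_\pm\ge0$ concave and $\int a_+=\int a_-$, and both meridian bodies $K^{\pm1}$ are minimizers. Reflection symmetry of $K$ does not follow, because two different minimizing profiles of equal volume can be placed side by side. \emph{The description of minimizers in Theorem~\ref{thm 1} is therefore asserted only for $k\ge2$.} The identity \eqref{main} holds for all $k\ge1$.

\subsection{The volume product}
We prove Corollary~\ref{cor 1}. Take $p=-n$ and $d\mu$ proportional to $h_C^n\,dV_C$. Then $\inf_x\vol((K-x)^*)$ is a fixed multiple of $\cM_{-n}(K)^{-n}$. By \eqref{main} and Lemma~\ref{lem 3}, it suffices to show that $\vol(K)\vol(K^*)\le\vol(C)^2$ for bodies of revolution. For this we follow \cite{CHI25}, which in turn uses \cite{CKLR24,FM07}.

The function $G(t)=g(\sqrt t)^2$ is concave and one-homogeneous. Thus, for $a,b\in(0,\infty)^{m+1}$,
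\begin{equation}\label{2conc}
g(\sqrt{ab})^2=G(ab)\le\ip{DG(b^2)}{ab}=g(b)\ip{Dg(b)}{a}.
\end{equation}
Let $N(Y)$ be the gradient of the gauge of $C$ at $Y$, so that $h_C(N(Y))=1$. By the definition of the cone-volume measure, \eqref{polar} is the volume of
\[
K^*=\{Y:\ g(Y)\,h_K(N(Y))\le1\},
\]
where $Y$ ranges over the interior points of $\cW$ with $x\neq0$, and $g(Y)$ denotes the gauge.

Let $\bar K,\bar K^*,\bar C\subset(0,\infty)^{m+1}$ be the profiles of these sets in the coordinates $(t_0,\dots,t_m)=(|x|,a_1,\dots,a_m)$. If $a\in\bar K$ and $b\in\bar K^*$, choose representatives with the same direction $x/|x|$. Then the right side of \eqref{2conc} is at most one, so $\sqrt{ab}\in\bar C$.

Volume is a constant multiple of $t_0^{k-1}dt$, whose density is log-affine in logarithmic coordinates. The Pr\'ekopa--Leindler inequality for indicator functions times this density now gives $\vol(K)\vol(K^*)\le\vol(C)^2$. Equality holds for dilates of $C$.

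Next let $C=\{X\in\cW:|X+c|\le1\}$, and let $N_1,\dots,N_m$ be the inner unit normals of the walls. The assumptions on the angles say that $\ip{N_i}{N_j}\le0$ for $i\ne j$ and that $\ip c{N_j}\ge0$. Take for $e_1,\dots,e_m$ the dual basis. A positive definite matrix with non-positive off-diagonal entries has an inverse with non-negative entries. Hence $\ip{e_i}{e_j}\ge0$ and $\ip c{e_i}\ge0$.

The gauge of $C$ satisfies $(1-|c|^2)g=\sqrt{Q_1}+\sqrt{Q_2}$, where
\[
Q_1=\ip cX^2,\qquad Q_2=Q_1+(1-|c|^2)|X|^2.
\]
Both are quadratic forms in $(t_0,\dots,t_m)$ with non-negative coefficients, so $Q_i(\sqrt t)$ is concave. So is their geometric mean, and therefore $C$ is $2$-concave.

Finally, let $\Sigma$ be as in the conjecture. The inequality follows from \eqref{cBS} and Lemma~\ref{lem 3}. Suppose equality holds. For $n\ge3$, Theorem~\ref{thm 1} shows that $\widehat\Sigma$ is unconditional after a rotation, and for $n=2$ this is the same as being even. The equality case of \cite[Thm.~1.1]{CHI25} then applies.

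\section{Case $p<-n$: Symmetry breaking}

The following example completes the proof of Theorem~\ref{thm 1}.

\medskip
\textbf{Example:} Let $\cW=\{z\ge0\}$, $k=n-1\ge2$ and $\alpha=-p/n>1$. Let $\mu$ be the normalized image of $(1+s^2)^{p/2}s^{\alpha-1}\,ds\,dv$ under the map $(v,s)\mapsto(v,s)/\sqrt{1+s^2}$, where $s>0$. This measure is finite because $p+\alpha<0$, and
\[
\int h_K^p\,d\mu=c\iint h_K(v,s)^p\,s^{\alpha-1}\,ds\,dv .
\]

Let $K$ be a body of revolution with largest radius $R$ and top at height $H$. Then $h_K(v,s)\ge\max\{R,sH\}$. Therefore
\[
\int h_K^p\,d\mu\le c'R^{p+\alpha}H^{-\alpha}=c'(R^kH)^{p/n}\le c''\vol(K)^{p/n},
\]
and the right side of \eqref{main} is positive.

Now let $K=E\times[0,1]$, where $E$ is the ellipsoid with semi-axes $\lambda^{k-1},\lambda^{-1},\dots,\lambda^{-1}$. Then $\vol(K)=\kappa_k$, and $\int h_K^p\,d\mu$ is a fixed multiple of $\int(h_E^{-k})^\alpha\,dv$. As $\lambda\to\infty$, the function $h_E^{-k}$ tends to zero almost everywhere while its integral stays equal to one. It is therefore unbounded in $L^\alpha(dv)$. By Lemma~\ref{lem 3}, the left side of \eqref{main} is zero.

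\section{Gauss curvature at least one: Spindles}\label{sec spindle}

In this section $m=1$ and $k=n-1\ge2$. We use two elementary facts. The first is Chebyshev's inequality $\int_0^1fg\ge\int_0^1f\int_0^1g$ for non-decreasing $f$ and $g$. The second is the following.

\begin{lemma}\label{lem 4}
Let a convex body lie between heights $0$ and $H$ and attain both. If at least half of its volume lies below height $d$, then $d\ge H/(2n)$.
\end{lemma}
\begin{proof}
The homothety of ratio $1-d/H$ centered at a top point maps the body into its part above height $d$. Hence $1-nd/H\le(1-d/H)^n\le\frac12$.
\end{proof}

\subsection{Half-spindles}
Parametrize the open upper hemisphere by $u=(v,s)/\sqrt{1+s^2}$, where $s>0$. Then
\[
\frac{d\sigma}{\sqrt{1+s^2}}=k\kappa_k\,\chi(s)\,ds\,dv,\qquad\chi(s)=(1+s^2)^{-\frac{k+2}2}.
\]
Let $T$ be the inverse of $s\mapsto\int_0^s\chi$. It solves $T'=(1+T^2)^{(k+2)/2}$ with $T(0)=0$. Thus $T'\ge1$, $T''\ge0$, $T'''\ge0$ and $T(w)=w+O(w^3)$. Put
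\[
b(w)=\int_0^w\sqrt{1+T^2}.
\]
The zone $\{0<s\le T(a)\}$ has measure $k\kappa_kb(a)$.

For $0\le q\le1$, define
\[
R(q)=\Big(ka\int_q^1T(aq')\,dq'\Big)^{\frac1k},\qquad\bar R=\int_0^1R\,dq .
\]
Consider the hypersurface of revolution with radius $R(q)$ and height element $dz=aR^{1-k}dq$. It satisfies $-dR/dz=T(aq)$ and $R^{k-1}dz=a\,dq=\chi(s)\,ds$. It is therefore the upper half of a spindle. Its area $A$ and the volume $W(A)$ under it are
\begin{equation}\label{W}
A=k\kappa_kb(a),\qquad W(A)=\kappa_ka\bar R .
\end{equation}

\begin{lemma}\label{lem 5}
Near zero, $W(A)^{k/n}$ equals $A^{1+1/n}$ times a smooth positive function. In particular, it is strictly convex on some interval $[0,\varepsilon]$.
\end{lemma}
\begin{proof}
For small $a$ we have $R(q)^k=a^2(1-q)\psi(a,q)$, with $\psi$ smooth and positive up to $a=0$ and $q=1$. Hence $W$ is $a^{(k+2)/k}$ times a smooth positive function of $a$. It remains to note that $b$ is smooth with $b(0)=0$ and $b'(0)=1$, and that $k+2=n+1$.
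\end{proof}

\subsection{An inequality in the half-space}

\begin{prop}\label{prop}
There is $\varepsilon>0$, depending only on $n$, with the following property. Let $\nu\le\sigma$ be a measure on the open upper hemisphere, of mass $A\in(0,\varepsilon]$, such that $\int u\,d\nu$ is vertical. Let $L$ be a convex body whose projection to the $z$-axis is $[0,H]$, where $H\ge\vol(L)^{1/n}/(2n^2)$. Then
\begin{equation}\label{half}
\int h_L\,d\nu\ge nW(A)^{k/n}\vol(L)^{1/n}.
\end{equation}
Equality is possible only if $\nu$ is the restriction of $\sigma$ to a zone $\{0<s\le T(a)\}$.
\end{prop}

\begin{proof}
Define $a$ by \eqref{W}. Let $I$ and $I_0$ be the left and right sides of \eqref{half}, divided by $k\kappa_k$. Consider any sequence of pairs $(\nu,L)$ with $a\to0$ and $I\le I_0$. It suffices to show that, along a subsequence, $I=I_0$ and $\nu$ is such a restriction. We omit the index of the sequence.

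\medskip
\emph{Step 1: Decomposition into meridians.} Write
\[
\frac{d\nu}{\sqrt{1+s^2}}=k\kappa_kF(v,s)\,ds\,dv,\qquad0\le F\le\chi,
\]
and put $\alpha_v=\int F(v,s)\,ds$. For $0<q<1$, let $s_v(q)$ be the least $s\ge0$ with $\int_0^sF(v,\cdot)=\alpha_vq$. Then
\begin{equation}\label{Ib}
I=\int\alpha_v\int_0^1h_L(v,s_v)\,dq\,dv,\qquad
b(a)=\int\alpha_v\int_0^1\sqrt{1+s_v^2}\,dq\,dv .
\end{equation}
The function $\int_0^{s_v(q)}\chi-\alpha_vq=\int_0^{s_v(q)}(\chi-F)$ is non-negative and non-decreasing in $q$. Since $T$ is increasing and convex, the same is true of
\[
d_v(q)=s_v(q)-T(\alpha_vq).
\]

Let $r(z)$ be the volume radius of the slice $L_z$. Define an increasing function $\zeta:[0,1]\to[0,H]$ by
\[
\frac{\kappa_k}{\vol(L)}\int_0^{\zeta(q)}r^k\,dz=\frac1{\bar R}\int_0^qR .
\]
Let $\omega$ be the image of $dq$ under $\zeta$, and let $M$ and $\varrho=\int_0^1r(\zeta)\,dq$ be as in \eqref{M}. Horizontal translations of $L$ do not change $I$, so we may assume that $L$ is $\omega$-centered. Put
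\[
\xi(v)=\frac{h_M(v)}\varrho,\quad\eta(v)=\frac{\alpha_v}a,\quad
\bar\zeta=\int_0^1\zeta\,dq,\quad\gamma=\int_0^1\zeta(q)T(aq)\,dq .
\]
By Lemma~\ref{lem 1}, $Z:=\int\xi^{-k}dv\le1$. Since $h_L(v,s)\ge h_{L_z}(v)+sz$ for every $z\in[0,H]$,
\begin{equation}\label{Ilow}
I\ge\int\alpha_v\Big(\varrho\,\xi(v)+\int_0^1\zeta s_v\,dq\Big)dv .
\end{equation}

Fubini's theorem, the definition of $\zeta$ and H\"older's inequality give
\[
\gamma=\frac1{ka}\int_0^1\zeta'R^k\,dq
=\frac{\vol(L)}{ka\kappa_k\bar R}\int_0^1\frac{R^{k+1}}{r(\zeta)^k}\,dq
\ge\frac{\vol(L)\bar R^k}{ka\kappa_k\varrho^k}.
\]
Together with \eqref{W} and the arithmetic--geometric mean inequality, this yields
\begin{equation}\label{I0}
I_0\le an\big(\varrho^k\gamma/k^k\big)^{1/n}\le a(\varrho+\gamma).
\end{equation}

\medskip
\emph{Step 2: The body $M$ is almost a ball.} We claim that, along a subsequence,
\begin{equation}\label{claim}
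\xi\to1\ \text{uniformly},\qquad k\gamma/\varrho\to1 .
\end{equation}

Since $R$ is decreasing, at least half of the volume of $L$ lies below $\zeta(\frac12)$. Lemma~\ref{lem 4} gives $\bar\zeta\ge H/(4n)\ge\vol(L)^{1/n}/(8n^3)$. By \eqref{Ilow}, Chebyshev's inequality and Lemma~\ref{lem 5},
\[
\int\alpha_v\int_0^1s_v\,dq\,dv\le\frac{I}{\bar\zeta}\le\frac{I_0}{\bar\zeta}=O(a^{1+1/n}).
\]
As $1\le\sqrt{1+s^2}\le1+s$, the second identity in \eqref{Ib} shows that $\int\eta\,dv\to1$.

Put $X=\int\xi\eta\,dv$, $Y=\int\eta^2dv$ and $\gamma_0=a\int_0^1q\zeta\,dq$. Note that $\gamma_0/\gamma\to1$. From $s_v(q)\ge\alpha_vq$, \eqref{Ilow} and \eqref{I0}, we get
\begin{equation}\label{XY}
\varrho X+\gamma_0Y\le n\big(\varrho^k\gamma/k^k\big)^{1/n}.
\end{equation}
The arithmetic--geometric mean inequality then gives $X^kY\le\gamma/\gamma_0$. On the other hand, by H\"older's inequality,
\[
\int\eta\,dv=\int(\xi\eta)^{\frac k{k+2}}(\eta^2)^{\frac1{k+2}}(\xi^{-k})^{\frac1{k+2}}dv\le(X^kYZ)^{\frac1{k+2}}.
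\]
Hence $Z\to1$, $X^kY\to1$, and this application of H\"older's inequality is asymptotically sharp.

Let $d\pi=Z^{-1}\xi^{-k}dv$, $g_1=Z\xi^{k+1}\eta/X$ and $g_2=Z\xi^k\eta^2/Y$. Both $g_1$ and $g_2$ have $\pi$-mean one, and asymptotic sharpness says that
\[
\int\Big(\frac{kg_1+g_2+1}{k+2}-g_1^{\frac k{k+2}}g_2^{\frac1{k+2}}\Big)d\pi\to0 .
\]
As a function of $(g_1,g_2)$, the integrand is non-negative, vanishes only at $(1,1)$, and tends to infinity at infinity. So $g_1,g_2\to1$ in $\pi$-probability. Now $g_1^2/g_2=(\xi/\xi_*)^{k+2}$ for a constant $\xi_*$, and thus $\xi/\xi_*\to1$ in $\pi$-probability.

Let $N=\xi_*(M/\varrho)^\circ$, with gauge $p_N$. If $y$ is uniformly distributed in $N$, then $y/|y|$ has law $\pi$ and $p_N(y)/|y|=\xi(y/|y|)/\xi_*$. Hence $|y|/p_N(y)\to1$ in probability.

The centroid of $N$ is the origin. After passing to a subsequence, we may therefore write $N=\Lambda\tilde N$, where $\Lambda$ is linear and $\tilde N$ converges to a convex body $N_\infty$ with the origin in its interior. Then $|\Lambda y|\to p_{N_\infty}(y)$ in measure on $N_\infty$. The maps $\Lambda$ are bounded, since otherwise $\Lambda/\|\Lambda\|$ would have a non-zero limit vanishing on $N_\infty$. Every limit $\Lambda_\infty$ satisfies $|\Lambda_\infty y|=p_{N_\infty}(y)$, so $N\to B^k$.

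Since $\vol(N)=\kappa_k\xi_*^kZ$, we obtain $\xi_*\to1$, and hence $\xi\to1$ uniformly. Consequently $X\to1$ and $Y\to1$. With $\tau=k\gamma/\varrho$, inequality \eqref{XY} becomes $k+\tau\le(1+o(1))\,n\tau^{1/n}$. This forces $\tau\to1$ and proves \eqref{claim}.

\medskip
\emph{Step 3: An exact inequality on each meridian.} Define
\[
E(w)=w\int_0^1\zeta(q)T(wq)\,dq,\qquad\lambda=\frac{\varrho+E'(a)}{b'(a)}>0 .
\]
Then $E(a)=a\gamma$ and $E'(a)=(2+o(1))\gamma$. By \eqref{claim}, $\lambda=O(\gamma)$. As $\gamma\le T(a)\bar\zeta$, we have $\lambda/\bar\zeta\to0$.

The function $s\mapsto\sqrt{1+s^2}$ is $1$-Lipschitz, and $d_v$ is non-negative and non-decreasing. By Chebyshev's inequality,
\begin{equation}\label{band}
\alpha_v\int_0^1\big(\zeta s_v-\lambda\sqrt{1+s_v^2}\big)dq
\ge E(\alpha_v)-\lambda b(\alpha_v)+\alpha_v(\bar\zeta-\lambda)\int_0^1d_v\,dq .
\end{equation}

Next,
\[
E''(w)=\int_0^1\zeta(q)\,\partial_q\big(q^2T'(wq)\big)\,dq .
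\]
The second factor in the integrand is non-decreasing in $q$ and at least $2q$. Hence $E''(w)\ge\bar\zeta\,T'(w)$ and $E''(w)\ge2\gamma_0/a$. Also $b''\le T'$. Far along the sequence, \eqref{claim} therefore gives
\[
(E-\lambda b)''\ge\Big(1-\frac\lambda{\bar\zeta}\Big)\frac{2\gamma_0}a\ge\frac{\varrho}{ka}
\]
on the whole domain of $T$. Moreover, $(E-\lambda b)'(a)=-\varrho$. Taylor's formula at $a$ gives the following inequality, which extends by monotone convergence to the endpoint $\alpha_v=\int_0^\infty\chi$:
\begin{equation}\label{taylor}
\begin{aligned}
&\alpha_v\varrho\xi+E(\alpha_v)-\lambda b(\alpha_v)-\big(a\gamma-\lambda b(a)\big)\\
&\qquad\ge a\varrho\Big(\xi-\frac k2(\xi-1)^2+\frac{(\eta-1+k(\xi-1))^2}{2k}\Big).
\end{aligned}
\end{equation}
Finally,
\[
1+\frac{1-\xi^{-k}}k=\xi-\frac{k+1}2(\xi-1)^2+O(|\xi-1|^3).
\]
By \eqref{claim}, we eventually have, for every $v$,
\begin{equation}\label{tangent}
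\xi-\frac k2(\xi-1)^2\ge1+\frac{1-\xi^{-k}}k,
\end{equation}
with equality only where $\xi=1$.

Subtract $\lambda$ times the second identity of \eqref{Ib} from \eqref{Ilow}, and insert \eqref{band}, \eqref{taylor} and \eqref{tangent}. The terms $\lambda b(a)$ cancel, and by \eqref{I0},
\[
I\ge a(\varrho+\gamma)+\frac{a\varrho}k(1-Z)\ge I_0 .
\]
Since $I\le I_0$, every inequality used is an equality. Thus $\xi=1$, $\eta=1$ and $d_v=0$ almost everywhere. This means that $F=\chi\mathbf 1_{\{s\le T(a)\}}$ almost everywhere.
\end{proof}

\subsection{Closed bodies}
We prove Theorem~\ref{thm 2}. Let $\varepsilon_n$ be small enough for Lemma~\ref{lem 5} and Proposition~\ref{prop}. Choose a unit vector $e$ minimizing the area of the shadow of $K$,
\[
B(e)=\frac12\int|\ip ue|\,dS_K(u),
\]
and take it as the vertical direction. Let $\nu_\pm$ be the restrictions of $S_K$ to the two open hemispheres. Their masses $A_\pm$ are positive and add up to the area $A$ of $K$.

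As $S_K$ is absolutely continuous, $B$ is differentiable, and minimality says that $\int u\,d\nu_+-\int u\,d\nu_-$ is vertical. The sum of these two vectors is zero, so each of them is vertical.

Let $w$ be the width of $K$ in the direction $e$, and let $e'$ be the direction of a diameter. The Steiner symmetral of $K$ in the direction $e'$ contains a double cone of total height $\diam K$ over the shadow. Hence
\[
wB(e)\ge\vol(K)\ge\frac{\diam K}nB(e')\ge\frac{\diam K}nB(e),
\]
so $w\ge\vol(K)^{1/n}/n$.

Translate $K$ so that $\{z=0\}$ cuts it into two parts $L_\pm$ of equal volume. By Lemma~\ref{lem 4}, each has height at least $w/(2n)\ge\vol(L_\pm)^{1/n}/(2n^2)$. Apply Proposition~\ref{prop} to $(\nu_+,L_+)$ and, after a reflection, to $(\nu_-,L_-)$. Using Lemma~\ref{lem 5}, we obtain
\begin{align*}
n\vol(K)=\int h_K\,dS_K&\ge\int h_{L_+}\,d\nu_++\int h_{L_-}\,d\nu_-\\
&\ge n\Big(\frac{\vol(K)}2\Big)^{\frac1n}\Big(W(A_+)^{\frac kn}+W(A_-)^{\frac kn}\Big)\\
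&\ge2n\Big(\frac{\vol(K)}2\Big)^{\frac1n}W\Big(\frac A2\Big)^{\frac kn}.
\end{align*}
Therefore $\vol(K)\ge2W(A/2)=\vol(P)$.

If equality holds, strict convexity gives $A_+=A_-$, and Proposition~\ref{prop} shows that $S_K$ is the restriction of $\sigma$ to a symmetric zone. By Minkowski's uniqueness theorem \cite[Thm.~8.1.1]{Sch14}, $K$ is a spindle. This proves Theorem~\ref{thm 2}.

\end{document}
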